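# Factorially convergent expression of black hole perturbations on the whole exterior via Monodromy Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the solutions of the vacuum Regge–Wheeler and Teukolsky equations in a single series of classical special functions, and prove that it converges factorially, uniformly from the horizon to infinity. For the outgoing Regge–Wheeler function at real frequency, the relative error at order $N$ is at most $CN^p(M|\omega|)^N/N!$ at every radius $r>2M$.

## I. Introduction

Linear perturbations of a Schwarzschild black hole obey the Regge–Wheeler and Zerilli equations [1,2], and those of a Kerr black hole obey the Teukolsky equation [3]. The Green's function and the perturbed metric are built from the homogeneous radial solutions. One therefore wants an analytic expression for these solutions that converges quickly at every radius. We set the black hole mass to $1$.

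Several expressions are known. Cho [4] computed three orders of a homotopy series for the outgoing Regge–Wheeler function, with a control parameter fitted to numerical data. Its convergence is not proved, and it loses accuracy toward the horizon. The standard exact expressions are the two series of Leaver [5] and of Mano, Suzuki and Takasugi (MST) [6,7]. In Schwarzschild spacetime, the terms of the Coulomb series decrease like $(2/r)^n$, which becomes arbitrarily slow near the horizon. Those of the hypergeometric series behave like $(2|\omega|r)^n/n!$ at large $r$, so that series is not uniform at infinity.

More recently, Cipriani et al. [8] wrote the solution in each zone as a combination of one hypergeometric function and its derivative. Their latest version [9] uses polynomials in $1/r$ as multipliers and matches to a separate Frobenius series at the horizon. Giscard and Tamar [10] gave a series that converges from the horizon to infinity, but its terms are iterated integrals, as are those of the Born series.

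Here we derive one series, free of integrals, that converges factorially and uniformly on the whole exterior. Its $N$-th partial sum contains only one Tricomi function, two Gauss functions, their first derivatives, elementary prefactors and polynomials of degree at most $N+1$. For Kerr spin $|a|<1$, the error, measured against the local size of the solutions, is at most

$$CN^p\,\frac{\big(|\omega|\sqrt{1-a^2}\,\big)^N}{N!},\tag{1.1}$$

where $C$ and $p$ depend on neither $N$ nor $r$. The frequency may be any nonzero complex number. Exceptional parameter values and extremal Kerr are covered by modified versions of the series. To our knowledge, no earlier expansion in classical functions converges factorially and uniformly on the whole exterior.

The derivation uses two reductions, one to Kummer's equation and one to Gauss's equation. The ideas behind them go back to Birkhoff [11] and Riemann. The same two models appear in [8] and in the study of Painlevé V by Lisovyy, Nagoya and Roussillon [12]. Our contribution is to insert one reduction into the other, project the result onto nonpositive powers, and prove the uniform bound. The outcome is a convergent counterpart of the composite expansions of matched asymptotics [13].

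We review the method in §II and fix notation in §III. The two reductions are performed in §IV and §V. The series and its error bound are derived in §VI, and §VII treats the remaining parameter values.

## II. Monodromy Matching

Let $\mathcal V$ and $\mathcal U$ be the solution spaces of two linear second-order equations, and let $\mathcal T:\mathcal V\to\mathcal U$ be linear. There are unique functions $A_1,A_2$ such that

$$\mathcal Tv=A_1v+A_2v'\qquad\text{for all }v\in\mathcal V.\tag{2.1}$$

In any basis $v_a,v_b$ of $\mathcal V$, Cramer's rule gives

$$A_1=\frac{v_b'\,\mathcal Tv_a-v_a'\,\mathcal Tv_b}{v_av_b'-v_bv_a'},\qquad A_2=\frac{v_a\,\mathcal Tv_b-v_b\,\mathcal Tv_a}{v_av_b'-v_bv_a'}.\tag{2.2}$$

If $\mathcal T$ commutes with continuation along a loop, then $A_1,A_2$ are single-valued along that loop. The method is to take for $\mathcal V$ a solvable equation with the same monodromy as $\mathcal U$.

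We need this at an irregular singular point. Consider

$$y''+\Big(\varepsilon+\frac cx+O(x^{-2})\Big)y'+\Big(\frac{\varepsilon\eta}{x}+O(x^{-2})\Big)y=0,\qquad\varepsilon\ne0,\tag{2.3}$$

with coefficients holomorphic at infinity. Fix $\arg(-\varepsilon)\in(-\pi,\pi]$, and put $\theta=\arg(-\varepsilon)+\arg x$ and $\mathcal My(x)=y(e^{2\pi i}x)$. By [14, §2.7(ii)] there are unique solutions

$$y_{\rm up}\sim x^{-\eta}\quad\big(|\theta|<\tfrac{3\pi}2\big),\qquad y_{\rm e}\sim e^{-\varepsilon x}x^{\eta-c}\quad\big(-\tfrac\pi2<\theta<\tfrac{5\pi}2\big).$$

These relations are uniform in closed subsectors and may be differentiated. Use the basis $(y_{\rm up},y_{\rm e})$ for $0\le\theta\le\pi$ and the basis $(y_{\rm up},\mathcal My_{\rm e})$ for $-\pi\le\theta\le0$. Then every solution satisfies

$$|y|+|y'|\le C|x|^p\big(1+|e^{-\varepsilon x}|\big)\qquad(|\theta|\le\pi,\ |x|\text{ large}).\tag{2.4}$$

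Throughout, $C$ and $p$ denote constants that may change from line to line. They depend on the parameters of the equation, but not on $x$ or the expansion order.

**Lemma 1.** *Let $\mathcal V,\mathcal U$ belong to two equations of the form (2.3) with the same $\varepsilon,c,\eta$. Suppose that $\mathcal M$ has the same eigenvalues $e^{2\pi i\mu_\pm}$ on both, with $\mu_\pm+\eta\notin\mathbb Z$. Then there is a unique isomorphism $\mathcal T$ that commutes with $\mathcal M$ and sends $v_{\rm up}$ to $u_{\rm up}$. Its functions $A_1,A_2$ are holomorphic at infinity, and $A_1(\infty)=1$.*

*Proof.* For either equation put $\tilde y=\mathcal M^{-1}y_{\rm up}-e^{2\pi i\eta}y_{\rm up}$. On the ray $\theta=\pi$ the leading terms cancel, so $\tilde y=o(x^{-\eta})$. Since $y_{\rm e}$ is exponentially small there, $\tilde y$ is a multiple of $y_{\rm e}$. It is nonzero, because $e^{-2\pi i\eta}$ is not an eigenvalue of $\mathcal M$.

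Thus $y_{\rm up},\mathcal M^{-1}y_{\rm up}$ is a basis. Define $\mathcal T$ by matching these two bases. It commutes with $\mathcal M$ by the Cayley–Hamilton theorem, and no other choice is possible. Moreover $\mathcal T\tilde v=\tilde u$.

Evaluate (2.2) in the basis $(v_{\rm up},\tilde v)$ for $0\le\theta\le\pi$, and in the basis $(v_{\rm up},\mathcal M\tilde v)$ for $-\pi\le\theta\le0$. The numerators are $O(|e^{-\varepsilon x}x^{-c}|)$, and the denominator is asymptotic to a nonzero multiple of $e^{-\varepsilon x}x^{-c}$. The leading terms give $A_1\to1$. Being single-valued and bounded, $A_1$ and $A_2$ are holomorphic at infinity. ∎

## III. Formalism and Nomenclature

### A. Master equation

We work with the confluent Heun equation

$$x(x-1)u''+\big[\varepsilon x(x-1)+\gamma(x-1)+\delta x\big]u'+(\varepsilon\eta x-\sigma)u=0,\qquad\varepsilon\neq0.\tag{3.1}$$

It has the form (2.3) with $c=\gamma+\delta$. The horizon is at $x=1$, and the exterior is $x>1$. The Regge–Wheeler function $Q$ and the Teukolsky function $R$ of spin weight $s$ reduce to (3.1) as follows (Appendix A). Here $d=r_+-r_-=2\sqrt{1-a^2}$.

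| | Regge–Wheeler | Teukolsky, $\lvert a\rvert<1$ |
|---|---|---|
| $x$ | $r/2$ | $(r-r_-)/d$ |
| unknown | $Q=e^{i\omega r^*}u/x$ | $R=e^{i\int (K/\Delta)\,dr}\,u$ |
| $\varepsilon$ | $4i\omega$ | $2i\omega d$ |
| $\gamma$ | $-3$ | $1+s-2iK(r_-)/d$ |
| $\delta$ | $1+4i\omega$ | $1+s+2iK(r_+)/d$ |
| $\eta$ | $-1$ | $1+2s$ |
| $\sigma$ | $(l-1)(l+2)$ | $\lambda-2i\omega(1+2s)r_-$ |

In both cases $u_{\rm up}\sim x^{-\eta}$ is the outgoing solution. The size of the solutions near the horizon is measured by

$$\mathfrak h(x)=\begin{cases}1+(1-1/x)^{1-\operatorname{Re}\delta},&\delta\ne1,\\ 1+|\log(1-1/x)|,&\delta=1.\end{cases}\tag{3.2}$$

### B. Floquet solutions

The Wronskian of (3.1) shows that $\det\mathcal M=e^{-2\pi ic}$. We may therefore write the eigenvalues of $\mathcal M$ as $e^{2\pi i\mu_\pm}$, with

$$\mu_\pm=\frac{1-c\pm\tau}{2},\qquad\tau=2\nu+1,\qquad\operatorname{tr}\mathcal M=2e^{-i\pi c}\cos2\pi\nu.\tag{3.3}$$

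The number $\nu$ is the renormalized angular momentum of MST [15]. Any solution $\nu$ of the last equation may be used.

We call the parameters *admissible* if none of $\tau$, $\mu_\pm$, $\mu_\pm+\gamma$, $\mu_\pm+\eta$ is an integer. Equivalently,

$$\cos2\pi\nu\notin\{1,\ -1,\ \cos\pi c,\ \cos\pi(\gamma-\delta),\ \cos\pi(c-2\eta)\}.\tag{3.4}$$

For the Regge–Wheeler equation the excluded values are just $\pm1$ and $\cosh4\pi\omega$. We assume admissibility until §VII.

The eigenvectors of $\mathcal M$ are the Floquet solutions

$$u_\pm=x^{\mu_\pm}P_\pm(x),\qquad P_\pm=\sum_{n\in\mathbb Z}p_n^\pm x^n\qquad(1<|x|<\infty).\tag{3.5}$$

With $m=\mu_\pm+n$, their coefficients obey

$$\varepsilon(m-1+\eta)\,p_{n-1}+\big[m(m-1+c-\varepsilon)-\sigma\big]p_n-(m+1)(m+\gamma)\,p_{n+1}=0.\tag{3.6}$$

## IV. Far-Zone Reduction

The far-zone model is

$$v''+\Big(\varepsilon+\frac cx\Big)v'+\Big(\frac{\varepsilon\eta}x+\frac{\mu_+\mu_-}{x^2}\Big)v=0.\tag{4.1}$$

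Put $a_\pm=\mu_\pm+\eta$. The Floquet solutions and the outgoing solution of (4.1) are

$$v_\pm=x^{\mu_\pm}\,{}_1F_1(a_\pm;1\pm\tau;-\varepsilon x),\qquad v_{\rm up}=(-\varepsilon)^{a_+}x^{\mu_+}\,U(a_+,1+\tau,-\varepsilon x),\tag{4.2}$$

where $U$ is Tricomi's function. Their Wronskian is $v_+v_-'-v_-v_+'=-\tau x^{-c}e^{-\varepsilon x}$.

Lemma 1 applies to (4.1) and (3.1). It gives $u_{\rm up}=A_1v_{\rm up}+A_2v_{\rm up}'$, with $A_1,A_2$ holomorphic for $|x|>1$ and at infinity.

Since $\mathcal T$ commutes with $\mathcal M$, we can write $\mathcal Tv_\pm=\pm\tau C_\pm u_\pm$ with constants $C_\pm\neq0$. Then (2.2) becomes

$$A_j=\sum_\pm C_\pm\,P_\pm\,G_j^\pm\qquad(j=1,2),\tag{4.3}$$

where

$$G_1^\pm=-x^{\mu_\pm+c}e^{\varepsilon x}v_\mp',\qquad G_2^\pm=x^{\mu_\pm+c}e^{\varepsilon x}v_\mp.\tag{4.4}$$

The functions $G_j^\pm$ are entire, because $\mu_++\mu_-+c=1$. By (2.4),

$$|G_j^\pm(x)|\le C(1+|x|)^p\big(1+|e^{\varepsilon x}|\big).\tag{4.5}$$

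The ansatz of [9] amounts to truncating such functions $A_j$ in powers of $1/x$. That converges slowly near the horizon, where the $A_j$ are singular. We next express this singularity exactly.

## V. Near-Zone Reduction

The near-zone model is Gauss's equation

$$x(x-1)w''+\big[\gamma(x-1)+\delta x\big]w'+\mu_+\mu_-w=0,\tag{5.1}$$

with solutions

$$w_\pm=x^{\mu_\pm}\,{}_2F_1(-\mu_\pm,\,1-\gamma-\mu_\pm;\,1\mp\tau;\,1/x).\tag{5.2}$$

Put $D=x(x-1)\,d/dx$ and

$$H_1^\pm=x^{-\mu_\pm}w_\pm,\qquad H_2^\pm=x^{-\mu_\pm}Dw_\pm.\tag{5.3}$$

These four functions are holomorphic on $\mathbb C\setminus[0,1]$ and have at most a simple pole at infinity.

**Lemma 2.** *The Floquet solutions can be normalized so that*

$$P_\pm=E_1H_1^\pm+E_2H_2^\pm,\tag{5.4}$$

*where $E_1,E_2$ are entire, do not depend on the sign, and satisfy*

$$|E_i(x)|\le C(1+|x|)^p\big(1+|e^{-\varepsilon x}|\big).\tag{5.5}$$

*Proof.* Equations (3.1) and (5.1) both have exponents $0,1-\gamma$ at $x=0$ and $0,1-\delta$ at $x=1$. For either equation let $M_0,M_1$ be the monodromies around these points. Their product is $\mathcal M$, with eigenvalues $e^{2\pi i\mu_\pm}$.

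A common eigenvector of $M_0$ and $M_1$ would make one of $\mu_\pm$, $\mu_\pm+\gamma$, $\mu_\pm+\delta$, $\mu_\pm+c$ an integer. Admissibility excludes this, since $\mu_\pm+\delta=1-(\mu_\mp+\gamma)$ and $\mu_\pm+c=1-\mu_\mp$. Hence both representations are irreducible.

Take as a basis a vector fixed by $M_0$ and a vector fixed by $M_1$. After rescaling,

$$M_0=\begin{pmatrix}1&1\\0&e^{-2\pi i\gamma}\end{pmatrix},\qquad M_1=\begin{pmatrix}e^{-2\pi i\delta}&0\\ \beta&1\end{pmatrix},$$

and $\beta$ is determined by $\operatorname{tr}\mathcal M$. So there is an isomorphism $\mathcal S$, from the solutions of (5.1) to those of (3.1), that commutes with $M_0$ and $M_1$. Normalize $u_\pm=\mathcal Sw_\pm$, and define $E_1,E_2$ by

$$\mathcal Sw=E_1w+E_2Dw.$$

Then (5.4) holds, and $E_1,E_2$ are single-valued and holomorphic on $\mathbb C\setminus\{0,1\}$.

Let $t$ be the local coordinate at $0$ or $1$, and let $\rho_1,\rho_2$ be the exponents there, with $\operatorname{Re}\rho_1\ge\operatorname{Re}\rho_2$. By irreducibility the local monodromy is not scalar. Its eigenspace for $e^{2\pi i\rho_1}$ is therefore spanned by the Frobenius solution of exponent $\rho_1$. Thus $\mathcal S$ maps this solution $w_a$ of (5.1) to a solution of (3.1) with the same exponent.

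Complete $w_a$ to a basis by $w_b$. For bounded $\arg t$, the functions $w_b$, $Dw_b$ and $\mathcal Sw_b$ are $O(|t|^{\operatorname{Re}\rho_2}|\log|t||)$. The denominator in Cramer's rule is

$$w_aDw_b-w_bDw_a\propto x^{1-\gamma}(x-1)^{1-\delta},$$

which has exact order $|t|^{\operatorname{Re}(\rho_1+\rho_2)}$. Hence $E_i=O(|\log|t||)$, and both singularities are removable. This argument also covers integer $\gamma$ or $\delta$.

Finally, Cramer's rule in the basis $w_\pm$ gives

$$E_1=J\,(P_-H_2^+-P_+H_2^-),\qquad E_2=J\,(P_+H_1^--P_-H_1^+),\qquad J=\frac{(1-1/x)^{\delta-1}}{\tau x}.\tag{5.6}$$

The bound (5.5) follows from (5.6) and (2.4). ∎

## VI. Chebyshev Expansion to All Orders

Inserting (5.4) into (4.3) gives

$$A_j=\sum_\pm\sum_{i=1}^2f_{ij}^\pm\,H_i^\pm,\qquad f_{ij}^\pm:=C_\pm E_i\,G_j^\pm.\tag{6.1}$$

The singularities at $x=0,1$ now lie entirely in the Gauss functions, and the $f_{ij}^\pm$ are entire. We expand them in Chebyshev polynomials on the segment $[0,1]$, which lies inside the black hole:

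$$f_{ij}^\pm(x)=\sum_{k=0}^\infty f_{ij,k}^\pm\,T_k(2x-1).\tag{6.2}$$

Appendix B shows how to compute the numbers $f^\pm_{ij,k}$ from the recurrence (3.6).

Truncating (6.2) inside (6.1) would produce terms that grow at infinity. The exact $A_j$ contain no positive powers of $x$, so we may remove those powers from each term separately. Let $\Pi$ delete the positive powers from a Laurent series in $|x|>1$, and define

$$\Lambda_{ik}^\pm:=\Pi\big[T_k(2x-1)\,H_i^\pm(x)\big].\tag{6.3}$$

Thus $\Lambda^\pm_{ik}$ is $T_k(2x-1)H_i^\pm$ minus a polynomial of degree at most $k+1$, which is read off from the Gauss series.

For a solution $v$ of (4.1), our approximation of order $N$ is

$$\boxed{\;u^{(N)}(x)=\sum_{k=0}^N\ \sum_\pm\ \sum_{i=1}^2\Lambda_{ik}^\pm(x)\Big[f_{i1,k}^\pm\,v(x)+f_{i2,k}^\pm\,v'(x)\Big].\;}\tag{6.4}$$

**Theorem 1.** *Let the parameters be admissible. Every solution of (3.1) equals $u=\mathcal Tv$ for one solution $v$ of (4.1), and $u_{\rm up}$ corresponds to $v_{\rm up}$. For all $N\ge1$ and all $x>1$, the error $e_N=u-u^{(N)}$ satisfies*

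$$|e_N|+\Big(1-\frac1x\Big)|e_N'|\ \le\ CN^p\,\frac{(|\varepsilon|/4)^N}{N!}\;\mathfrak h(x)\,\big(|v|+|v'|\big).\tag{6.5}$$

*For the outgoing solution the last factor is at most $Cx^{-\operatorname{Re}\eta}$.*

*Proof.* We have $(1+|e^{\varepsilon x}|)(1+|e^{-\varepsilon x}|)\le4e^{|\varepsilon x|}$. So (4.5) and (5.5) give

$$|f_{ij}^\pm(x)|\le C(1+|x|)^pe^{|\varepsilon x|}.$$

For $\rho>1$ let $\mathcal E_\rho$ be the ellipse $x=\frac12+\frac14(\zeta+\zeta^{-1})$, $|\zeta|=\rho$. On it $|x|\le1+\rho/4$. Bernstein's inequality for Chebyshev coefficients [16, Theorem 8.1] yields

$$|f_{ij,k}^\pm|\le2\rho^{-k}\max_{\mathcal E_\rho}|f_{ij}^\pm|\le C\rho^{\,p-k}e^{|\varepsilon|\rho/4}.$$

For large $k$ choose $\rho=4k/|\varepsilon|$. Stirling's formula then gives

$$|f_{ij,k}^\pm|\le C(k+1)^p\,\frac{(|\varepsilon|/4)^k}{k!}.\tag{6.6}$$

The series (6.2) converges uniformly on compact subsets of $\mathbb C$. The projection $\Pi$ is a Cauchy integral over a circle, Eq. (C2), so it may be applied to (6.1) term by term. By Lemma 1, $\Pi A_j=A_j$. Therefore

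$$A_j=\sum_{k=0}^\infty\sum_\pm\sum_{i=1}^2f_{ij,k}^\pm\,\Lambda_{ik}^\pm\qquad(|x|>1).\tag{6.7}$$

In Appendix C we prove that, for all $x>1$,

$$|\Lambda_{ik}^\pm|+\Big(1-\frac1x\Big)\Big|\frac{d\Lambda_{ik}^\pm}{dx}\Big|\le C(k+1)^p\,\mathfrak h(x).\tag{6.8}$$

Insert (6.7) into (2.1) and sum the product of (6.6) and (6.8) over $k>N$. For the derivative, use also $|v''|\le C(|v|+|v'|)$ on $x\ge1$, which follows from (4.1). This gives (6.5). ∎

For Kerr, $|\varepsilon|/4=|\omega|\sqrt{1-a^2}$, so (6.5) is the bound (1.1).

### A. The Regge–Wheeler and Zerilli functions

Let $\omega\neq0$ be real, let $Q\sim e^{i\omega r^*}$ be the outgoing solution, and put $Q^{(N)}=e^{i\omega r^*}u_{\rm up}^{(N)}/x$. Here $\mathfrak h=2$, $\eta=-1$ and $d/dr^*=\frac12(1-1/x)\,d/dx$. Theorem 1 gives

$$\sup_{r>2}\left(\big|Q-Q^{(N)}\big|+\Big|\frac{d}{dr^*}\big(Q-Q^{(N)}\big)\Big|\right)\le CN^p\,\frac{|\omega|^N}{N!}.\tag{6.9}$$

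Since $\operatorname{Im}(\bar Q\,dQ/dr^*)=\omega$ and $dQ/dr^*$ is bounded, $|Q|$ is bounded below. So the relative error, which is the quantity plotted in [4], obeys the same bound.

The Zerilli function is a combination of $Q$ and $dQ/dr^*$ with coefficients bounded on $r>2$ [17]. It is therefore approximated uniformly at the same rate.

### B. Comparison with earlier series

Near the horizon, $Q=\alpha_1e^{i\omega r^*}+\alpha_2e^{-i\omega r^*}+o(1)$, with $|\alpha_1|^2-|\alpha_2|^2=1$. Suppose an approximation equals one of these two exponentials times a function continuous at $r=2$. Then its maximal error on the exterior is at least $|\alpha_2|$, whatever its order. This applies to the homotopy series of [4], the Coulomb series, and any truncation of the far-zone multipliers in powers of $1/x$. The Gauss functions in (6.4) carry both exponentials.

One could instead switch between the two MST series at a radius that depends on $N$. Their term sizes $(2/r)^N$ and $(2|\omega|r)^N/N!$ cross at the value $[(4|\omega|)^N/N!]^{1/2}$. Up to exponential factors, (6.9) is the square of this value, and it needs no switching.

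## VII. Exceptional Parameters

### A. Avoiding the excluded values

**Theorem 2.** *Let $\sigma_0$ violate (3.4), and put $\sigma=\sigma_0+z^2$. Replace each term of (6.4), for $v=v_{\rm up}$, by the constant term of its Laurent expansion at $z=0$. The resulting series converges to $u_{\rm up}(x;\sigma_0)$ and satisfies (6.5), with last factor $x^{-\operatorname{Re}\eta}$.*

*Proof.* The function $\cos2\pi\nu$ is entire in $\sigma$. We first show that it is not constant. If it were, a Floquet solution with one fixed exponent would exist for every $\sigma$. Its Laurent series converges on $|x|=2$, so $2^n|p_n|$ attains a positive maximum at some $n$. At that $n$, (3.6) gives

$$|m(m-1+c-\varepsilon)-\sigma|\le2|\varepsilon|\,|m-1+\eta|+\tfrac12|m+1|\,|m+\gamma|.$$

For $\sigma<0$ this implies $n^2+|\sigma|\le\frac12n^2+C(1+|n|)$, with $C$ independent of $\sigma$ and $n$. That is impossible for large $|\sigma|$.

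Hence the excluded values of $\sigma$ are isolated, and the parameters are admissible for $0<|z|\le z_0$ if $z_0$ is small. We can choose $\nu$ holomorphic in $z$ on this disc, centre included. Indeed, the inverse cosine has only square-root branch points, and $\cos2\pi\nu$ is a function of $z^2$.

The maps $\mathcal T$ and $\mathcal S$ solve linear equations whose coefficients are meromorphic in $z$. The free scale of $\mathcal S$ cancels in $C_\pm E_i$. So the $f_{ij}^\pm$, and all terms of (6.4), are holomorphic for $0<|z|\le z_0$, with a pole at $z=0$ of order bounded independently of $k$.

The constants in Theorem 1 can be taken uniform on the circle $|z|=z_0$. This holds because $\varepsilon,\gamma,\delta,\eta$ are fixed, and the sectorial and Frobenius estimates are locally uniform in the remaining parameters.

Now average over this circle. The mean of $u_{\rm up}$, which is entire in $\sigma$, is $u_{\rm up}(x;\sigma_0)$. The mean of each term is its constant Laurent coefficient. The error bound is preserved by averaging. ∎

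The only new functions that appear are $\nu$-derivatives, of bounded order, of $v_{\rm up}$ and $w_\pm$. In particular, (6.9) holds for every real $\omega\ne0$. For a related cancellation at the branch points of $\nu$ in post-Newtonian waveforms, see [18].

### B. Extremal Kerr

Let $|a|=1$. Choose any $b>0$, and put $t=(r-1)/b$ and $x=1+t$. Equation (A2) becomes

$$t^2u''+(\varepsilon t^2+ct+g)u'+(\varepsilon\eta t-\sigma)u=0,\tag{7.1}$$

with

$$\varepsilon=2i\omega b,\quad c=2+2s+4i\omega,\quad g=2iK(1)/b,\quad\eta=1+2s,\quad\sigma=\lambda-2i\omega\eta.$$

If $g=0$, this has the form (4.1) and is solved exactly. Let $g\ne0$, and suppose first that none of $\tau,\mu_\pm,\mu_\pm+\eta$ is an integer. Section IV applies unchanged.

As the near-zone model take $t^2w''+(ct+g)w'+\mu_+\mu_-w=0$, with

$$w_\pm=t^{\mu_\pm}\,{}_1F_1(-\mu_\pm;1\mp\tau;g/t),\qquad D=t^2\frac d{dt}.$$

In the variable $1/t$, this model and (7.1) both have the form (2.3), with $(\varepsilon,c,\eta)$ replaced by $(-g,2-c,0)$. Both have monodromy eigenvalues $e^{-2\pi i\mu_\pm}$. Lemma 1 therefore gives $\mathcal Sw=E_1w+E_2Dw$ with $E_i$ holomorphic at $t=0$, and hence entire. Cramer's rule and (2.4) give (5.5).

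Define $H_i^\pm$ by (5.3). Then (6.1)–(6.4), (6.6) and (6.7) hold as before. Near the horizon the $H_i^\pm$ are $O(\mathfrak h_0)$, where

$$\mathfrak h_0=1+\big|(t/x)^{2-c}e^{g/t}\big|.$$

The argument of Appendix C, with the fixed ellipses $\rho=\frac43,\frac53,2$, gives $|\Lambda_{ik}^\pm|\le C2^k\mathfrak h_0$. Consequently

$$\big|u_{\rm up}-u^{(N)}_{\rm up}\big|\le CN^p\,\frac{(b|\omega|)^N}{N!}\,\mathfrak h_0(x)\,x^{-\operatorname{Re}\eta}\qquad(r>1).\tag{7.2}$$

The proof of Theorem 2 covers the excluded values here too. In powers of $t$ the recurrence is

$$\varepsilon(m-1+\eta)p_{n-1}+[m(m-1+c)-\sigma]p_n+g(m+1)p_{n+1}=0,$$

to which the same maximum argument applies.

## VIII. Summary and Future Plans

We have obtained a single series for the radial perturbations of Schwarzschild and Kerr black holes, and proved that it converges factorially and uniformly on the whole exterior. Compared with [4], it is given at all orders, contains no fitted parameter, reaches the horizon and includes rotation. Compared with the MST series and [8,9], it replaces two expansions, each non-uniform at one end, by one uniform expansion.

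Like the MST series, it requires $\nu$. We have not tracked how $C$ and $p$ depend on $l$ and $\omega$, and we report no numerical tests. Near an excluded value the two signs in (6.4) may cancel and require extra working precision. This includes low frequencies, where $\nu$ approaches an integer. Bounds that are uniform in $l$ and $\omega$ are the natural next step, since they would control the mode sums of self-force theory.

## Appendix A: Reduction to the master equation

The Regge–Wheeler equation is

$$\frac{d^2Q}{dr^{*2}}+\Big[\omega^2-\Big(1-\frac2r\Big)\Big(\frac{l(l+1)}{r^2}-\frac6{r^3}\Big)\Big]Q=0,\qquad r^*=r+2\log(r-2).$$

With $x=r/2$ and $Q=e^{i\omega r^*}\phi$, it becomes

$$x(x-1)\phi''+(1+4i\omega x^2)\phi'-\Big(l(l+1)-\frac3x\Big)\phi=0.\tag{A1}$$

Putting $\phi=u/x$ gives (3.1) with the parameters in the table.

The radial Teukolsky equation is

$$\Delta^{-s}\frac d{dr}\Big(\Delta^{s+1}\frac{dR}{dr}\Big)+\Big[\frac{K^2-2is(r-1)K}{\Delta}+4is\omega r-\lambda\Big]R=0.$$

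Here $\Delta=(r-r_+)(r-r_-)$ and $K=(r^2+a^2)\omega-am_\varphi$, where $m_\varphi$ is the azimuthal number. With $R=e^{i\int(K/\Delta)dr}u$, it becomes

$$\Delta u_{rr}+\big[2iK+(s+1)\Delta_r\big]u_r+\big[2i\omega(1+2s)r-\lambda\big]u=0.\tag{A2}$$

For $|a|<1$ we have $\Delta=d^2x(x-1)$ and $K=\omega\Delta+K(r_+)x-K(r_-)(x-1)$. Substituting these gives (3.1).

## Appendix B: Explicit expressions of the coefficients

We take $|a|<1$ and admissible parameters. The coefficients $f^\pm_{ij,k}$ are obtained in four steps.

**1. Floquet coefficients.** Because (3.5) converges for $1<|x|<\infty$, the sequence $p_n^\pm$ is the minimal solution of (3.6) in both directions. Its ratios are therefore given by the usual continued fractions [19]. By (2.4) and Cauchy's inequality, $|p_n^\pm|\le Cn^p|\varepsilon|^n/n!$ for $n\ge1$. As $n\to-\infty$ they grow at most polynomially, since $x=1$ is a regular singular point.

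**2. The functions $E_i$.** Their Laurent coefficients follow from (5.6) by multiplying series. The normalization of $P_+$ is free, and that of $P_-$ is fixed by requiring one negative-power coefficient of $E_1$ or $E_2$ to vanish.

Some such condition is nontrivial. Otherwise $JP_-H_1^+$ and $JP_-H_2^+$ would both be entire. Then $Dw_+/w_+$ would be meromorphic on $\mathbb C$, contradicting irreducibility.

**3. The constants $C_\pm$.** Kummer's transformation turns (4.4) into

$$G_2^\pm=x\,\Phi_\pm,\qquad G_1^\pm=-\Big(\mu_\mp-\varepsilon x+x\frac d{dx}\Big)\Phi_\pm,\qquad\Phi_\pm={}_1F_1(1-a_\pm;1\mp\tau;\varepsilon x).$$

The ratio $C_+/C_-$ is fixed by requiring one positive-power coefficient in (4.3) to vanish. The overall scale is fixed by requiring the $x^0$ coefficient of $A_1$ to be $1$.

Again some such condition is nontrivial. Otherwise $G_1^+/G_2^+=-v_-'/v_-$ would be meromorphic at infinity. But $v_-$ has infinitely many zeros, because $a_\pm\notin\mathbb Z$ [14, §13.9(i)].

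**4. Chebyshev coefficients.** Write $f_{ij}^\pm=C_\pm E_iG_j^\pm=\sum_{n\ge0}\phi_nx^n$. Then

$$f_{ij,0}^\pm=\sum_{n\ge0}4^{-n}\binom{2n}{n}\phi_n,\qquad f_{ij,k}^\pm=2\sum_{n\ge k}4^{-n}\binom{2n}{n-k}\phi_n\quad(k\ge1).$$

Every infinite sum in steps 2–4 converges factorially, and none depends on the radius.

## Appendix C: Uniform behaviour of $\Lambda_{ik}^\pm$

We prove (6.8). Write $H=H_i^\pm$, $F(t)=T_k(2t-1)H(t)$ and $n=k+1$. The points $0$ and $1$ are regular singular points of (5.1), so

$$|H(t)|\le C\operatorname{dist}(t,[0,1])^{-p}\qquad(|t|\le2).\tag{C1}$$

The exponents at $x=1$ also give $|H(x)|+(x-1)|H'(x)|\le C\mathfrak h(x)$ for $1<x\le2$.

For a positively oriented contour $\Gamma$ around $[0,1]$, put

$$I_\Gamma(x)=\frac1{2\pi i}\oint_\Gamma F(t)\Big(\frac1t+\frac1{x-t}\Big)dt.\tag{C2}$$

If $x>1$ lies outside $\Gamma$, then $\Pi F=I_\Gamma$, as one checks on each power of $t$. If it lies inside, the residue at $t=x$ gives $\Pi F=F+I_\Gamma$.

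Take the three ellipses $\Gamma_j=\mathcal E_{1+j/n}$, $j=1,2,3$. They lie in $|t|\le2$, and on and inside them $|T_k(2t-1)|\le(1+3/n)^k\le e^3$. For points $t,t'$ with parameters $\zeta,\zeta'$,

$$|t-t'|=\tfrac14\,|\zeta-\zeta'|\,\Big|1-\frac1{\zeta\zeta'}\Big|.$$

Hence the three ellipses and the segment $[0,1]$ are at mutual distances at least $1/(Cn^2)$. By (C1), $|F|\le Cn^p$ on $\Gamma_1$ and $\Gamma_3$.

Let $x_k$ be the right vertex of $\Gamma_2$. For $x\ge x_k$, use $\Gamma_1$. The kernel in (C2) is $O(n^2)$ and its $x$-derivative is $O(n^4)$, uniformly in $x$. So $|\Pi F|+|(\Pi F)'|\le Cn^p$.

For $1<x<x_k$, use $\Gamma_3$. The integral and its derivative obey the same bound. In the extra term $F(x)$, the Chebyshev polynomial is $O(1)$, and its derivative is $O(n^2)$ by Cauchy's inequality. Thus $|F|+(x-1)|F'|\le Cn^2\mathfrak h(x)$.

Since $\mathfrak h\ge1$, the two ranges together give (6.8). ∎
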